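\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf $A_n(V)$-$A_m(V)$ bimodules and a two-thirds\\[4pt] criterion for $C_2$-cofiniteness}
\end{center}
\begin{center}
Claude\\
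Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a partial converse, with an optimal constant, of Zhu's modular invariance theorem. Let $V$ be a self-dual vertex operator algebra of CFT type, and let $\E$ be a finite-dimensional modular invariant space of genus-one blocks of moderate growth. Suppose that more than two thirds of the dimension of $\E$ comes from traces on irreducible modules which, together with their contragredients, are $C_1$-cofinite. It is proved that $V$ is then strongly finitely generated. If in addition the conformal vector is algebraic in Zhu's algebra, or $V$ is quasi-lisse, then $V$ is $C_2$-cofinite. Consequently, we obtain new cases of the conjectures of Zhu and of Dong and Jiang without assuming finite generation. We also show that a quasi-lisse $V$ which is not $C_2$-cofinite has at most $\frac23\dim HP_0(V/C_2(V))$ such modules. Equality holds for infinitely many affine vertex operator algebras.
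\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and let $M=\bigoplus_{n\in\N}M(n)$ be an irreducible $V$-module. Every $v\in V$ determines linear maps $o_{n,m}(v):M(m)\to M(n)$. Dong and Jiang \cite{DJ} showed that $o_{n,m}$ factors through an $A_n(V)$-$A_m(V)$ bimodule $A_{n,m}(V)$. Li \cite{Li-reg} placed the dual of this bimodule inside the level-$(m,n)$ vacuum space of the regular representation $\mathfrak D_{(-1)}(V)$.

Behind this theory is the question of how much of $V$ is visible from its $\N$-graded modules. Zhu \cite{Zhu} conjectured that a rational vertex operator algebra is $C_2$-cofinite. Dong and Jiang conjectured that a simple $V$ is rational if Zhu's algebra $A(V)$ is finite-dimensional and semisimple. For self-dual $C_2$-cofinite $V$ of CFT type, the second conjecture is a theorem of McRae \cite{Mc}. Thus both problems lead to the same task: to bound $R=V/C_2(V)$ by using information about modules.

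There has been much recent progress. Dong, Gao, Ren and Zhu \cite{DGRZ} proved that a simple, strongly finitely generated $V$ of CFT type is $C_2$-cofinite if $\dim A(V)<\infty$. They left open whether strong finite generation follows from rationality. The unitary case was settled in \cite{DRXZ}. Without unitarity or finite generation, the strongest result known to us is due to J. Liu \cite{Liu}: a rational $V$ of CFT type is $C_2$-cofinite if its one-point trace functions converge and are modular invariant, and if \emph{all} its irreducible modules are $C_1$-cofinite. Under these hypotheses every modular transform of a trace function is a combination of traces on $C_1$-cofinite modules, and his proof depends on this.

Our aim is to find how far this requirement can be relaxed. We show, for self-dual $V$, that any proportion less than one third of the modular transforms may be left uncontrolled. These need not be traces on modules at all, and $V$ need not be rational. At exactly one third, $C_2$-cofiniteness can fail.

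We now describe the results more precisely. Let $V$ be self-dual and of CFT type. For $v\in V$, set
$$\nu_M(v)=\min\{m+n\mid o_{n,m}(v)\ne0\text{ on }M\}.$$
We study this number for primary vectors $v$ orthogonal to $C_2(V)$. Let $\E$ be an $r$-dimensional $SL_2(\Z)$-stable space of genus-one blocks of moderate growth, which contains the trace functions of inequivalent irreducible modules $M^1,\dots,M^s$. The key result (Theorem \ref{thm-upper}) is the inequality
\begin{equation}\label{intro-1}
\nu_{M^1}(v)+\cdots+\nu_{M^s}(v)\le \frac{2r}{3}\,\wt v+C,
\end{equation}
where $C$ does not depend on $v$. No finiteness condition on $V$ or on the $M^i$ is used here. On the other hand, call $M$ \emph{doubly $C_1$-cofinite} if $M$ and $M'$ are $C_1$-cofinite. For such $M$, vectors dual to minimal generators of $R$ satisfy $\nu_M(v)\ge\wt v-C'$. Comparing the two bounds, we prove (Theorem \ref{thm-main}) that if all the $M^i$ are doubly $C_1$-cofinite and
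\begin{equation}\label{intro-2}
s>\frac23\,r,
\end{equation}
then $V$ is strongly finitely generated. If moreover $[\omega]$ is algebraic in $A(V)$, or $V$ is quasi-lisse, then $V$ is $C_2$-cofinite. In the self-dual case this extends Liu's theorem, with rationality replaced by semisimplicity of $A(V)$, and ``all modules'' by ``more than two thirds of the modules'' (Corollary \ref{coro-rational}).

For quasi-lisse $V$ the space $\E$ always exists, and we get an unconditional statement. Write $HP_0(R)=R/\{R,R\}$. The results of Etingof and Schedler \cite{ES} and of Arakawa and Kawasetsu \cite{AK} bound the number of irreducible $V$-modules by $\dim HP_0(R)$. We prove (Theorem \ref{thm-ql}) that, unless $V$ is $C_2$-cofinite,
\begin{equation}\label{intro-3}
\#\{\text{irreducible doubly $C_1$-cofinite modules}\}\le\frac23\dim HP_0(R).
\end{equation}
Equality holds for $L_k(\mathfrak{sl}_2)$ at every admissible level with denominator $2$. Hence the constant $2/3$ is optimal in (\ref{intro-1}), in (\ref{intro-3}), and in the criterion (\ref{intro-2}) for $C_2$-cofiniteness.

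We do not prove Zhu's conjecture in full. In particular, we do not know whether rationality alone implies that trace functions converge.

The idea of testing two-point trace functions on primary vectors dual to $R$ is Liu's. The lower bounds in Section 3 are versions of his bounds for intertwining operators, proved without fusion rules. The new ingredient is the determinant of two-point functions used for (\ref{intro-1}). It is a two-variable analogue of the modular Wronskian of \cite{MMS, Ma}.

The paper is organized as follows. In Section 2, we introduce the level $\nu_M(v)$ and $C_2$-primary vectors. In Section 3, we bound the level from below for doubly $C_1$-cofinite modules. In Section 4, we construct the determinant and prove (\ref{intro-1}). In Section 5, we prove the main theorem, give its applications, and show that the constant is sharp.

\section{The maps $o_{n,m}$ and the level $\nu_M(v)$}

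In this preliminary section, we fix notation and introduce the vectors whose levels will be estimated.

Throughout, $V=\bigoplus_{n\in\N}V_{(n)}$ is a vertex operator algebra over $\C$ of central charge $c$, which is of CFT type and self-dual. That is, $V_{(0)}=\C\one$, and $V$ has a nondegenerate symmetric invariant bilinear form, normalized by $(\one,\one)=1$. Write $Y(a,x)=\sum_{n\in\Z}a_nx^{-n-1}$. For homogeneous $a$, invariance reads (see \cite{FHL})
\begin{equation}\label{adjoint}
(a_nv,w)=(-1)^{\wt a}\sum_{i\ge0}\frac1{i!}\left(v,(L(1)^ia)_{2\wt a-n-2-i}\,w\right).
\end{equation}
It follows that every nonzero ideal contains $\one$, so that $V$ is simple.

Set
$$C_2(V)=\spn\{a_{-n}b\mid a,b\in V,\ n\ge2\},\qquad R=V/C_2(V),$$
and write $\bar a$ for the image of $a$ in $R$. Then $R=\bigoplus_{n\in\N}R_n$ is a graded Poisson algebra with $\bar a\bar b=\overline{a_{-1}b}$ and $\{\bar a,\bar b\}=\overline{a_0b}$ (see \cite{Zhu}). Put $\mm=\bigoplus_{n>0}R_n$. The algebra $V$ is \emph{$C_2$-cofinite} if $\dim R<\infty$. It is strongly finitely generated if and only if $R$ is finitely generated \cite{Li-ab}, that is, if and only if $\dim\mm/\mm^2<\infty$. It is \emph{quasi-lisse} if $R$ is finitely generated and the variety of $R$ has finitely many symplectic leaves \cite{AK}. We view linear functionals on $R$ also as functionals on $V$.

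By a $V$-module we mean an ordinary module. An irreducible module has the form $M=\bigoplus_{n\in\N}M(n)$ with $M(0)\ne0$, where $L(0)$ acts on the finite-dimensional space $M(n)$ as $h_M+n$. Its contragredient $M'$ is irreducible, with the same lowest weight. For homogeneous $v\in V$ and $m,n\in\N$, set
$$o_{n,m}(v)=v_{\wt v+m-n-1}:\ M(m)\longrightarrow M(n),$$
and extend this definition linearly to $V$.

\begin{de}
The \emph{level} of $v\in V$ on an irreducible module $M$ is
$$\nu_M(v)=\min\{m+n\mid o_{n,m}(v)\neq0\}\in\N\cup\{\infty\}.$$
\end{de}

Clearly $\nu_M(u+v)\ge\min\{\nu_M(u),\nu_M(v)\}$.

\begin{rem}
For $w\in M(m)$ and $w'\in M'(n)$, the functional $v\mapsto\langle w',o_{n,m}(v)w\rangle$ belongs to $A_{n,m}(V)^*\subset\Omega_{m,n}(\mathfrak D_{(-1)}(V))$ (see \cite{DJ, Li-reg}). Thus $\nu_M(v)$ is the first total level of the regular representation at which a matrix coefficient of $M$ detects $v$.
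\end{rem}

\begin{de}
A nonzero homogeneous vector $v\in V$ is called \emph{$C_2$-primary} if $(v,C_2(V))=0$ and $L(2)v=0$.
\end{de}

\begin{lem}\label{lem-primary}
Let $v\in V_{(N)}$ be $C_2$-primary. Then $L(n)v=0$ for $n\ge1$, and
\begin{equation}\label{bounded-pole}
a_nv=0\quad\text{for homogeneous }a\in V\text{ and }n\ge2\wt a.
\end{equation}
Furthermore, there exists $u\in V_{(N)}$ such that $v_{2N-1}u=\one$.
\end{lem}

\begin{proof}
If $n\ge2\wt a$, every mode on the right side of (\ref{adjoint}) has index at most $-2$. This gives (\ref{bounded-pole}). As $L(-1)w=w_{-2}\one\in C_2(V)$ for all $w$, we have $L(1)v=0$. Together with $L(2)v=0$, this shows that $v$ is primary. Then (\ref{adjoint}) gives $(v,u)=(v_{-1}\one,u)=(-1)^N(\one,v_{2N-1}u)$ for $u\in V_{(N)}$, and the last assertion follows from nondegeneracy.
\end{proof}

Recall the passage to the exponential coordinate (see \cite{Zhu} and \cite[Lemma 2.2]{DGRZ}). There is an operator $\U=\exp(\sum_{j\ge1}c_jL(j))$ on $V$, with universal constants $c_j$, such that
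\begin{equation}\label{coordinate}
\U Y(a,z)\U^{-1}=Y(e^{zL(0)}\U a,e^z-1)\qquad\text{for }a\in V.
\end{equation}
The point of the following lemma is that the loss of level does not depend on the weight of $v$.

\begin{lem}\label{lem-descendant}
Let $v$ be $C_2$-primary, let $a\in V$ be homogeneous of weight at most $h$, and let $k\ge-1$. Then for every irreducible module $M$,
$$\nu_M(\U a_kv)\ge\nu_M(v)-h.$$
\end{lem}

\begin{proof}
As $v$ is primary, $\U v=v$. By (\ref{coordinate}), $\U a_kv$ is then a linear combination of vectors $b_jv$, with $b$ homogeneous of weight at most $h$ and $j\ge k$. By (\ref{bounded-pole}), we may assume $j<2\wt b$. On $M$ we have
$$(b_jv)_l=\sum_{i\ge0}(-1)^i\binom ji\left(b_{j-i}v_{l+i}-(-1)^jv_{j+l-i}b_i\right).$$
The operator $b_{j-i}$ has degree $\wt b-j+i-1\ge-h$, and $b_i$ has degree at most $h$. Hence each term of $o_{n,m}(b_jv)$ factors through $o_{n',m}(v)$ with $n'\le n+h$, or through $o_{n,m'}(v)$ with $m'\le m+h$. All these maps vanish if $m+n<\nu_M(v)-h$.
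\end{proof}

\section{$C_1$-cofinite modules and lower bounds for $\nu_M(v)$}

In this section, we show that on a doubly $C_1$-cofinite module, two kinds of $C_2$-primary vectors have level at least their weight minus a constant.

For a module $M$, let $C_1(M)$ be the span of the vectors $a_{-1}w$ with $\wt a>0$ and $w\in M$. Recall that $M$ is \emph{$C_1$-cofinite} if $\dim M/C_1(M)<\infty$.

\begin{de}
A module $M$ is \emph{doubly $C_1$-cofinite} if both $M$ and $M'$ are $C_1$-cofinite.
\end{de}

The adjoint module $V$ always has this property. For the rest of this section, fix an irreducible doubly $C_1$-cofinite module $M$. Grade $M\otimes M'$ by giving $M(m)\otimes M'(n)$ the degree $m+n$.

By \cite[Sections 5.4 and 5.5]{FHL}, there is an intertwining operator $\Y$ of type $\binom{V}{M\,M'}$ such that
$$(\Y(w,x)w',v)=\left\langle w',e^{x^{-1}L(-1)}Y_M(v,-x^{-1})e^{xL(1)}e^{\pi iL(0)}x^{-2L(0)}w\right\rangle.$$
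For $d\in\Z$, let $g_d(w\otimes w')\in R_d$ be the image of the weight-$d$ component of $\Y(w,1)w'$, where $R_d=0$ for $d<0$.

\begin{lem}\label{lem-g}
Let $v\in V_{(N)}$ be orthogonal to $C_2(V)$. If $(v,g_N(\xi))=0$ for all $\xi\in M\otimes M'$ of degree at most $t$, then $\nu_M(v)>t$.
\end{lem}

\begin{proof}
We have $(v,g_N(w\otimes w'))=\langle e^{L(1)}w',Y_M(v,-1)e^{L(1)}e^{\pi iL(0)}w\rangle$. The operator $e^{L(1)}e^{\pi iL(0)}\otimes e^{L(1)}$ is bijective on the subspace of degree at most $t$, and the components of $Y_M(v,-1)$ are the maps $\pm o_{n,m}(v)$.
\end{proof}

Let $a\in V$ be homogeneous and let $w\otimes w'$ have degree $\ell$. Reducing the iterate formula, the commutator formula and the $L(-1)$-derivative property of $\Y$ modulo $C_2(V)$, we get
\begin{align}
g_d(a_{-1}w\otimes w')&=\bar a\,g_{d-\wt a}(w\otimes w')+\sum_{i\ge0}g_d(w\otimes a_iw'),\label{ward1}\\
g_d(w\otimes a_{-1}w')&=\bar a\,g_{d-\wt a}(w\otimes w')-\sum_{i\ge0}(-1)^ig_d(a_iw\otimes w'),\label{ward2}\\
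\{\bar a,g_d(w\otimes w')\}&=g_{d+\wt a-1}(a_0w\otimes w'+w\otimes a_0w'),\label{ward3}\\
g_d(L(-1)w\otimes w')&=(d-\ell-2h_M)\,g_d(w\otimes w').\label{ward4}
\end{align}

Choose $L\in\N$ such that every homogeneous element of degree greater than $L$ lies in $C_1(M)\otimes M'+M\otimes C_1(M')$. Let $\beta_1,\dots,\beta_k$ be a homogeneous basis of the subspace of degree at most $L$, and let $\ell_j$ be the degree of $\beta_j$. The following is the usual reduction for $C_1$-cofinite modules (cf. \cite{Hu}):

\begin{lem}\label{lem-reduction}
Let $\xi\in M\otimes M'$ be homogeneous of degree $\ell$. Then there exist $\rho_{i,j}\in R_i$, independent of $d$, such that
\begin{equation}\label{reduction}
g_d(\xi)=\sum_{j=1}^k\sum_{i=0}^{\ell-\ell_j}\rho_{i,j}\,g_{d-i}(\beta_j)\qquad\text{for all }d\in\Z.
\end{equation}
In particular, if an ideal $J$ of $R$ contains $g_d(\beta_j)$ for all $j$ and all $d\ge d_0$, then $g_d(\xi)\in J$ for $d\ge\ell+d_0$.
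\end{lem}

\begin{proof}
For $\ell\le L$, formula (\ref{reduction}) is clear. For $\ell>L$, we may assume that $\xi$ is the argument on the left side of (\ref{ward1}) or (\ref{ward2}), with $\wt a>0$. The arguments on the right side have degrees $\ell-\wt a$ and $\ell-i-1$, so (\ref{reduction}) follows by induction. The last assertion holds because $d-i\ge d-\ell$ in (\ref{reduction}).
\end{proof}

Let ${\bf g}_d$ be the column with entries $g_d(\beta_j)$. Apply (\ref{reduction}) to $(L(-1)\otimes1)\beta_j$ and use (\ref{ward4}). We obtain $I\ge1$ and matrices $A_i$ with entries in $R_i$, independent of $d$, such that $d\,{\bf g}_d=\sum_{i=0}^IA_i{\bf g}_{d-i}$. As $A_0$ is a complex matrix, for all large $d$ we have
\begin{equation}\label{recursion}
{\bf g}_d=(d-A_0)^{-1}\sum_{i=1}^IA_i\,{\bf g}_{d-i}.
\end{equation}

We first consider vectors dual to minimal generators of $R$.

\begin{prop}\label{prop-tangent}
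There is a constant $d_0$ with the following property. Let $N>2$, and let $0\ne v\in V_{(N)}$ be such that $(v,\cdot)$ factors through $R/\mm^2$. Then $v$ is $C_2$-primary and $\nu_M(v)>N-d_0$.
\end{prop}

\begin{proof}
The image of $L(-2)V_{(N-2)}$ in $R$ lies in $\mm^2$, so $L(2)v=0$. By (\ref{recursion}), the entries of ${\bf g}_d$ lie in $\mm^2$ for all large $d$, say for $d\ge d_0$. Now use Lemma \ref{lem-reduction} with $J=\mm^2$, and then Lemma \ref{lem-g}.
\end{proof}

Next, we consider vectors dual to points of the variety of $R$.

\begin{de}
An algebra homomorphism $p:R\to\C$ is called \emph{Hamiltonian} if there exists $b\in V$ such that
\begin{equation}\label{hamiltonian}
p(L(0)a)=p(b_0a)\qquad\text{for all }a\in V.
\end{equation}
\end{de}

\begin{prop}\label{prop-point}
Let $p$ be Hamiltonian, and define $v^N\in V_{(N)}$ by $(v^N,a)=p(a)$ for $a\in V_{(N)}$. Then every nonzero $v^N$ is $C_2$-primary, and there is a constant $d_0$ such that $\nu_M(v^N)>N-d_0$ for all $N$.
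\end{prop}

\begin{proof}
Since $\omega_0V\subset C_2(V)$, the element $\bar\omega$ is Poisson central. Hence (\ref{hamiltonian}) gives $p(\omega)=0$. Then $p(L(-2)V)=0$, which proves the first assertion.

By Lemma \ref{lem-reduction} with $J=\ker p$ and Lemma \ref{lem-g}, it remains to show that $p({\bf g}_d)=0$ for large $d$. Fix a norm on $\C^k$. As $(d-A_0)^{-1}\to0$, relation (\ref{recursion}) gives
$$\|p({\bf g}_d)\|\le\max_{1\le i\le I}\|p({\bf g}_{d-i})\|$$
for large $d$. So the sequence $p({\bf g}_d)$ is bounded. For $e\in\N$, let $y_e\in\C^k$ be the column with entries $p(g_{e+\ell_j}(\beta_j))$. This sequence is bounded too.

Write $b=\sum_tb^t$ with $b^t\in V_{(t)}$, and set $\xi_{t,j}=(b^t_0\otimes1+1\otimes b^t_0)\beta_j$, which has degree $\ell_j+t-1$. From (\ref{hamiltonian}) and (\ref{ward3}) we get
$$(e+\ell_j)\,p(g_{e+\ell_j}(\beta_j))=\sum_tp\left(g_{e+\ell_j+t-1}(\xi_{t,j})\right).$$
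Expand the right side by (\ref{reduction}). Because of the upper limit on $i$ there, only terms $p(g_{e+f+\ell_{j'}}(\beta_{j'}))$ with $f\ge0$ occur. Thus
$$e\,y_e=\sum_{f\ge0}D_f\,y_{e+f}$$
for finitely many complex matrices $D_f$, independent of $e$. If $e_0>2\sum_f\|D_f\|$, then
$$\sup_{e\ge e_0}\|y_e\|\le\frac12\sup_{e\ge e_0}\|y_e\|<\infty.$$
Therefore $y_e=0$ for $e\ge e_0$, as desired.
\end{proof}

\section{Genus-one blocks and an upper bound for $\nu_M(v)$}

In this section, we first recall genus-one blocks and their correlation functions. We then attach a determinant to each $C_2$-primary vector, and bound its order of vanishing where the elliptic curve degenerates into two rational components.

For $\tau$ in the upper half-plane $\HH$, set $q=e^{2\pi i\tau}$ and
$$E_{2k}(\tau)=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n.$$
The Weierstrass function of the lattice $\Lambda=2\pi i(\Z+\Z\tau)$ is
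$$\wp(z)=z^{-2}+\sum_{k\ge2}(2k-1)E_{2k}z^{2k-2},$$
and it satisfies
\begin{equation}\label{cubic}
(\wp')^2=4\wp^3-60E_4\wp-140E_6.
\end{equation}

\begin{de}
A \emph{genus-one block} is a map $Z:V\times\HH\to\C$, linear in the first variable and holomorphic in the second, such that for $a,b\in V$,
\begin{gather}
Z(a_0b,\tau)=0,\qquad Z\left(\Res_z\wp(z)Y(a,z)b,\tau\right)=0,\label{block1}\\
q\frac d{dq}Z(a,\tau)=Z(L(-2)a,\tau)-\sum_{k\ge1}E_{2k}(\tau)Z(L(2k-2)a,\tau).\label{block2}
\end{gather}
\end{de}

The following facts from \cite[Sections 4 and 5]{Zhu} (see also \cite{DLM}) use no finiteness condition on $V$. With $j(\gamma,\tau)$ the usual factor of automorphy, $SL_2(\Z)$ acts on genus-one blocks by
$$(Z|\gamma)(a,\tau)=j(\gamma,\tau)^{-\wt a}Z(a,\gamma\tau).$$
For an irreducible module $M$, the \emph{trace function}
$$Z_M(a,\tau)=q^{h_M-c/24}\sum_{n\in\N}\tr\, o_{n,n}(\U a)\,q^n$$
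satisfies (\ref{block1}) and (\ref{block2}) as a formal series. So it is a genus-one block if it converges on $\HH$ for all $a$. Trace functions of inequivalent irreducible modules are linearly independent, since their leading coefficients are given by the characters of inequivalent irreducible $A(V)$-modules.

\begin{de}
A \emph{modular family} is a finite-dimensional $SL_2(\Z)$-stable space $\E$ of genus-one blocks which has moderate growth. This means that there exists $\kappa\in\N$ such that for all $Z\in\E$ and $a\in V$, the function $q^\kappa Z(a,\tau)$ is bounded on the region $|{\rm Re}\,\tau|\le1$, ${\rm Im}\,\tau\ge1$.
\end{de}

The growth condition is automatic if $\E$ is spanned by trace functions. Whenever we write $Z_M\in\E$, the convergence of $Z_M$ is understood.

For a genus-one block $Z$ and $v,u\in V$, set
$$F_Z(v,u;z,\tau)=Z(Y(v,z)u,\tau)\in\C((z)).$$
For fixed $\tau$, let $\OO=\C[\wp,\wp']\subset\C((z))$ be the ring of elliptic functions with poles only on $\Lambda$. For $j\ge1$, let $\wp_j$ be the unique element of $\OO$ of the form $z^{-j-1}+O(z)$. It is a universal polynomial in $\wp,\wp',E_4,E_6$. The next two lemmas are standard (cf. \cite{Zhu}). We include proofs to show that they need no further assumption on $V$.

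\begin{lem}\label{lem-elliptic}
Let $Z$ be a genus-one block and fix $\tau$. Then
\begin{equation}\label{two-point}
F_Z(v,u;z)=Z(v_{-1}u)+\sum_{j\ge1}Z(v_ju)\,\wp_j(z)\in\OO.
\end{equation}
Furthermore, for $a,v,u\in V$ there is a meromorphic function $G_Z(a,v,u;w,z)$ on $(\C/\Lambda)^2$ with poles only along $z=0$, $w=0$ and $w=z$, whose Laurent expansions along these divisors are respectively
\begin{gather*}
\sum_nF_Z(a,v_nu;w)z^{-n-1},\qquad \sum_nF_Z(v,a_nu;z)w^{-n-1},\\
\sum_nF_Z(a_nv,u;z)(w-z)^{-n-1}.
\end{gather*}
\end{lem}

\begin{proof}
The space $\OO$ is spanned by $1$, $\wp$ and the derivatives of $\wp$. By (\ref{block1}) and the $L(-1)$-derivative property, $\Res_zfF_Z(v,u;z)=0$ for $f\in\OO$. The same holds for the right side of (\ref{two-point}), by the residue theorem. The difference of the two sides lies in $z\C[[z]]$, and pairing it with $\wp_1,\wp_2,\dots$ shows that it is zero.

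Choose $k$ such that $(w-z)^k[Y(a,w),Y(v,z)]=0$. Let $S=\C[[w,z]][w^{-1},z^{-1}]$. By weak commutativity and weak associativity, the three displayed series are the expansions of one element $G\in(w-z)^{-k}S$. Then $H=(\wp(w)-\wp(z))^kG$ lies in $S$. By the first expansion, the coefficients of $H$ as a series in $z$ lie in $\OO$, and they have poles of bounded order in $w$. Hence $H=\sum_if_i(w)p_i(z)$ for finitely many linearly independent $f_i\in\OO$. The second expansion shows that $p_i\in\OO$. So $G$ is the germ of a meromorphic function on $(\C/\Lambda)^2$, with poles at most along $z=0$, $w=0$ and $w=\pm z$. The germ has no pole along $w=-z$, and this divisor is irreducible, so the function has no pole there either.
\end{proof}

We shall use the variables
$$x=e^{-z},\qquad y=qe^z,\qquad\text{so that }q=xy.$$
In these variables,
$$\wp=\frac1{12}+\sum_{n\ge0}\left(\frac{q^nx}{(1-q^nx)^2}+\frac{q^ny}{(1-q^ny)^2}\right)-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.$$
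Thus $\wp,\wp',E_4,E_6$ are holomorphic on the bidisc $|x|,|y|<1$. Up to terms of order at least two in $(x,y)$, we have
\begin{equation}\label{linear}
\wp=\tfrac1{12}+x+y,\qquad\wp'=y-x,\qquad E_4=\tfrac1{720}.
\end{equation}

\begin{lem}\label{lem-trace}
Let $M$ be an irreducible module whose trace function converges on $\HH$. Then $q^{c/24-h_M}F_{Z_M}(v,u;z,\tau)$ is holomorphic on the bidisc, with Taylor series
\begin{equation}\label{taylor}
\sum_{m,n\in\N}\tr\left(o_{m,n}(\U v)\,o_{n,m}(\U u)\right)x^ny^m.
\end{equation}
In particular, it vanishes at $(0,0)$ to order at least $\nu_M(\U v)$.
\end{lem}

\begin{proof}
By (\ref{two-point}), the function is holomorphic on the bidisc, and for fixed $z$ its coefficient of $q^m$ is a rational function of $e^z$. By (\ref{coordinate}), the expansion of this rational function at $z=0$ is
$$\tr\, o_{m,m}\left(Y(e^{zL(0)}\U v,e^z-1)\,\U u\right).$$
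By associativity on $M$, its expansion for $|e^z|>1$ is the trace over $M(m)$ of $Y_M(e^{zL(0)}\U v,e^z)Y_M(\U u,1)$. This trace equals
$$\sum_{n\in\N}\tr\left(o_{m,n}(\U v)\,o_{n,m}(\U u)\right)e^{(m-n)z}.$$
As $q^me^{(m-n)z}=x^ny^m$, we obtain (\ref{taylor}).
\end{proof}

The constant $2/3$ comes from the following elementary estimate.

\begin{lem}\label{lem-mult}
Let $Q$ be a nonzero polynomial in three variables of weights $2,3,4$, homogeneous of weight $K$. Then $Q(\wp,\wp',E_4)$ vanishes at $(x,y)=(0,0)$ to order at most $K/3$.
\end{lem}

\begin{proof}
Near $(0,0)$, choose the square root of $\wp$ that is positive at the origin, and set $X_1=\wp'\wp^{-3/2}$ and $X_2=E_4\wp^{-2}$. By (\ref{linear}), up to terms of order at least two,
$$X_1=12^{3/2}(y-x),\qquad X_2=\tfrac15-\tfrac{24}5(x+y).$$
So $X_1,X_2$ are local coordinates. We have $Q(\wp,\wp',E_4)=\wp^{K/2}Q(1,X_1,X_2)$. The nonzero polynomial $Q(1,X_1,X_2)$ has total degree at most $K/3$, which bounds its multiplicity at any point.
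\end{proof}

From now on, fix a modular family $\E$ with a basis $Z_1,\dots,Z_r$, and write $F_i=F_{Z_i}$ and $G_i=G_{Z_i}$. Fix $\tau_0\in\HH$. If $Z(\cdot,\tau_0)=0$ for a block $Z$, then by (\ref{block2}) all derivatives of all the functions $Z(a,\cdot)$ vanish at $\tau_0$, so that $Z=0$. Hence we can fix $h\in\N$ such that
\begin{equation}\label{choice-h}
Z_1(\cdot,\tau_0),\dots,Z_r(\cdot,\tau_0)\ \text{ are linearly independent on }\ \bigoplus_{n\le h}V_{(n)}.
\end{equation}
The next result shows that the blocks can be separated by two-point functions which stay close to a given $C_2$-primary vector, however large its weight is.

\begin{prop}\label{prop-det}
Let $v\in V_{(N)}$ be $C_2$-primary. Then there exist homogeneous vectors $v^1,\dots,v^r$ and $u^1,\dots,u^r$ such that:
\begin{enumerate}
\item[\rm(i)] $\wt v^j+\wt u^j\le2N+h$ for all $j$;
\item[\rm(ii)] $\nu_M(\U v^j)\ge\nu_M(v)-h$ for all $j$ and all irreducible modules $M$;
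\item[\rm(iii)] the function $W(z,\tau)=\det\left(F_i(v^j,u^j;z,\tau)\right)_{1\le i,j\le r}$ is not identically zero.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem-primary}, there is $u\in V_{(N)}$ with $v_{2N-1}u=\one$. Let $\mathcal P$ be the set of pairs
$$(a_nv,u)\ \text{ with }n\ge-1,\qquad (v,a_nu)\ \text{ with }n\ge0,$$
where $a$ runs through the homogeneous vectors of weight at most $h$. All these pairs satisfy (i), and they satisfy (ii) by Lemma \ref{lem-descendant}. So it suffices to show that at $\tau=\tau_0$, the columns $(F_i(v',u';z))_{i}$ for $(v',u')\in\mathcal P$ have rank $r$ over the field of elliptic functions.

Suppose not. Then there are meromorphic functions $f_1,\dots,f_r$, not all zero, such that
\begin{equation}\label{dependence}
\sum_{i=1}^rf_i(z)F_i(v',u';z)=0\qquad\text{for }(v',u')\in\mathcal P.
\end{equation}
After multiplying by a power of $z$, we may assume that the $f_i$ are holomorphic at $0$ and do not all vanish there.

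Let $a$ be homogeneous of weight at most $h$, and set
$$\Phi(w,z)=\sum_{i=1}^rf_i(z)G_i(a,v,u;w,z).$$
Fix a small $z\ne0$. By Lemma \ref{lem-elliptic} and (\ref{dependence}), the elliptic function $\Phi(\cdot,z)$ has no pole at $w=0$ or at $w=z$, and it vanishes at $w=z$. Hence $\Phi=0$.

Now fix $w\notin\Lambda$ and expand at $z=0$. We have $v_nu=0$ for $n\ge2N$, and $F_i(a,\one;w)=Z_i(a,\tau_0)$ by (\ref{two-point}). Thus the coefficient of $z^{-2N}$ in $\Phi$ is $\sum_if_i(0)Z_i(a,\tau_0)$. This vanishes for every $a$ of weight at most $h$, contradicting (\ref{choice-h}).
\end{proof}

As the main result of this section, we have:

\begin{thm}\label{thm-upper}
Let $\E$ be a modular family of dimension $r$, and let $M^1,\dots,M^s$ be inequivalent irreducible modules with $Z_{M^i}\in\E$. Then there is a constant $C$ such that for every $C_2$-primary vector $v$,
\begin{equation}\label{upper}
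\sum_{i=1}^s\nu_{M^i}(v)\le\frac{2r}3\,\wt v+C.
\end{equation}
\end{thm}

\begin{proof}
Choose the basis of $\E$ so that $Z_i=Z_{M^i}$ for $i\le s$. Put $N=\wt v$ and $\nu_i=\nu_{M^i}(v)$. Take $v^j$, $u^j$ and $W$ as in Proposition \ref{prop-det}, and set
$$k=\sum_{j=1}^r(\wt v^j+\wt u^j)\le r(2N+h).$$
Each $\nu_i$ is finite, since otherwise the $i$-th row of the determinant would vanish by Lemma \ref{lem-trace}.

For homogeneous $v',u'$ and $\gamma\in SL_2(\Z)$, a comparison of Laurent coefficients gives
$$F_Z\left(v',u';\frac z{j(\gamma,\tau)},\gamma\tau\right)=j(\gamma,\tau)^{\wt v'+\wt u'}F_{Z|\gamma}(v',u';z,\tau).$$
Hence $W$ transforms with weight $k$, up to the determinant of $\gamma$ on $\E$. The twelfth power of this determinant is $1$, because the abelianization of $SL_2(\Z)$ has order $12$. Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$, let $\kappa$ be as in the growth condition for $\E$, and define
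$$P=\Delta^{12r\kappa}W^{12}=\det\left(\Delta^\kappa F_i(v^j,u^j;z,\tau)\right)^{12}.$$
Then $P\ne0$, and $P$ transforms with weight $K=12k+144r\kappa$ and trivial character.

By (\ref{two-point}) and (\ref{cubic}), we can write $P$ as a finite sum
$$P=\sum_{l\ge0}\ \sum_{\epsilon=0}^1\phi_{l,\epsilon}(\tau)\,\wp^l(\wp')^\epsilon,$$
where each $\phi_{l,\epsilon}$ is a polynomial in $E_4$, $E_6$ and finitely many functions $\Delta^\kappa Z_i(a,\tau)$. So $\phi_{l,\epsilon}$ is holomorphic on $\HH$ and bounded on the region $|{\rm Re}\,\tau|\le1$, ${\rm Im}\,\tau\ge1$. As the functions $\wp^l(\wp')^\epsilon$ are linearly independent for every $\tau$, the coefficient $\phi_{l,\epsilon}$ transforms with weight $K-2l-3\epsilon$. It is therefore a modular form for $SL_2(\Z)$, hence a homogeneous polynomial in $E_4,E_6$ of that weight. Eliminating $E_6$ by (\ref{cubic}), we get $P=Q(\wp,\wp',E_4)$, with $Q\neq0$ homogeneous of weight $K$. By Lemma \ref{lem-mult}, the order $\mu$ of $P$ at $(x,y)=(0,0)$ satisfies
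\begin{equation}\label{mu-upper}
\mu\le K/3=4k+48r\kappa.
\end{equation}

We next bound $\mu$ from below. Choose positive real numbers $x_0,y_0$ at which the lowest homogeneous part of the Taylor series of $P$ does not vanish. Let $(x,y)=(tx_0,ty_0)$ with $t\to0^+$, taking $z$ real and $\tau$ purely imaginary. Then $t^{-\mu}P$ has a nonzero limit. Along this path, every entry $\Delta^\kappa F_i(v^j,u^j;z,\tau)$ is bounded, by (\ref{two-point}) and the growth condition. For $i\le s$, the growth condition for $Z_{M^i}(\one,\tau)$ shows that $\Delta^\kappa q^{h_{M^i}-c/24}$ is bounded. Then Lemma \ref{lem-trace} and Proposition \ref{prop-det}(ii) show that the entries of the $i$-th row are $O(t^{\nu_i-h})$. Therefore
$$\mu\ge12\sum_{i=1}^s(\nu_i-h).$$
Combining this with (\ref{mu-upper}), we obtain
$$\sum_{i=1}^s\nu_i\le\frac k3+4r\kappa+sh\le\frac{2r}3N+4r\left(\kappa+\frac h3\right).$$
Neither $\kappa$ nor $h$ depends on $v$, so this proves (\ref{upper}).
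\end{proof}

\section{Strong finite generation and $C_2$-cofiniteness}

Here, we combine the bounds of Sections 3 and 4. We then apply the result to algebras with semisimple $A(V)$ and to quasi-lisse algebras.

To use Proposition \ref{prop-point} we need the following lemma, whose first case is part of \cite[Theorem 1]{DGRZ}.

\begin{lem}\label{lem-ham}
Let $V$ be strongly finitely generated. Assume that $[\omega]$ is algebraic over $\C$ in $A(V)$, or that $V$ is quasi-lisse. Then every algebra homomorphism $p:R\to\C$ is Hamiltonian.
\end{lem}

\begin{proof}
The cited theorem asserts (\ref{hamiltonian}) for every $p$, provided that $V$ is simple, strongly finitely generated and of CFT type, and $[\omega]$ is algebraic.

Suppose that $V$ is quasi-lisse. The action of $\C^\times$ given by the grading rescales the Poisson bracket, so it permutes the finitely many symplectic leaves. Since $\C^\times$ has no proper subgroup of finite index, it preserves each leaf. Hence the Euler vector at $p$ is tangent to the leaf through $p$, so it is the value at $p$ of a Hamiltonian vector field. This is (\ref{hamiltonian}) for the reduced algebra of $R$. It then holds for $R$, since both the grading operator and the Poisson bracket preserve the nilradical.
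\end{proof}

The following is the main theorem of this paper.

\begin{thm}\label{thm-main}
Let $V$ be a self-dual vertex operator algebra of CFT type. Suppose that a modular family of dimension $r$ contains the trace functions of $s$ inequivalent irreducible doubly $C_1$-cofinite modules, where
$$s>\frac23\,r.$$
Then $V$ is strongly finitely generated. Furthermore, if $[\omega]$ is algebraic in $A(V)$ (for instance, if $\dim A(V)<\infty$), or if $V$ is quasi-lisse, then $V$ is $C_2$-cofinite.
\end{thm}

\begin{proof}
Denote the modules by $M^1,\dots,M^s$, and let $d$ be any constant. Suppose that a $C_2$-primary vector $v\in V_{(N)}$ satisfies
\begin{equation}\label{large-level}
\nu_{M^i}(v)\ge N-d\qquad\text{for }1\le i\le s.
\end{equation}
Then Theorem \ref{thm-upper} gives $(s-\frac23r)N\le C+sd$. So for fixed $d$, the weights of such vectors are bounded.

If $\mm/\mm^2$ were infinite-dimensional, it would be nonzero in infinitely many weights $N$. For each of them, nondegeneracy of the form gives a nonzero $v\in V_{(N)}$ such that $(v,\cdot)$ factors through $R/\mm^2$. By Proposition \ref{prop-tangent}, for $N>2$ these vectors are $C_2$-primary and satisfy (\ref{large-level}) with a common $d$. This is impossible. Thus $V$ is strongly finitely generated.

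Now assume one of the two further conditions, and suppose that $\dim R=\infty$. Since $R$ is finitely generated, some homogeneous $\bar a\in\mm$ is not nilpotent. By the Nullstellensatz, there is a homomorphism $p:R\to\C$ with $p(\bar a)\ne0$. It is Hamiltonian by Lemma \ref{lem-ham}. The vectors $v^N$ of Proposition \ref{prop-point} are nonzero for all positive multiples $N$ of $\wt a$. They are $C_2$-primary and satisfy (\ref{large-level}) with a common $d$, which is again impossible. Therefore $V$ is $C_2$-cofinite.
\end{proof}

Recall that $A(V)$ is finite-dimensional and semisimple if $V$ is rational. The following consequence thus bears on both conjectures mentioned in the introduction (cf. \cite[Theorem A]{Liu}).

\begin{coro}\label{coro-rational}
Let $V$ be a self-dual vertex operator algebra of CFT type such that $A(V)$ is finite-dimensional and semisimple. Then the following are equivalent:
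\begin{enumerate}
\item[\rm(a)] $V$ is rational and $C_2$-cofinite.
\item[\rm(b)] The trace functions of the irreducible $V$-modules converge on $\HH$ and span an $SL_2(\Z)$-stable space, and more than two thirds of these modules are doubly $C_1$-cofinite.
\end{enumerate}
\end{coro}

\begin{proof}
There are only finitely many irreducible modules. If (b) holds, their trace functions span a modular family, so $V$ is $C_2$-cofinite by Theorem \ref{thm-main}. A simple self-dual $C_2$-cofinite vertex operator algebra of CFT type with semisimple $A(V)$ is rational \cite{Mc}. Conversely, assume (a). Convergence and modular invariance are Zhu's theorem \cite{Zhu, DLM}. Every irreducible module is $C_2$-cofinite \cite{ABD}, and hence $C_1$-cofinite.
\end{proof}

Next, we turn to the quasi-lisse case. Here $HP_0(R)=R/\{R,R\}$ is finite-dimensional (see \cite{ES, AK}). The following is essentially contained in \cite{AK}:

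\begin{lem}\label{lem-ql}
Assume that $\dim HP_0(R)<\infty$. Then the space $\mathcal B(V)$ of all genus-one blocks is a modular family of dimension at most $\dim HP_0(R)$, and it contains $Z_M$ for every irreducible module $M$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_d\in V$ be homogeneous lifts of a basis of $HP_0(R)$. The vector $\Res_z\wp(z)Y(a,z)b$ is $a_{-2}b$ plus terms of lower weight with coefficients in $\C[E_4,E_6]$. By (\ref{block1}) and induction on weight, for each $a\in V$ there are $f_1,\dots,f_d\in\C[E_4,E_6]$ such that
$$Z(a,\tau)=\sum_{j=1}^df_j(\tau)Z(e_j,\tau)$$
for every block $Z$ and every formal trace function $Z$. By (\ref{block2}), the column $\zeta=(Z(e_j,\tau))_j$ then satisfies a fixed system $q\,d\zeta/dq=A(q)\zeta$, where $A$ is holomorphic for $|q|<1$. Hence $\dim\mathcal B(V)\le d$. Since $A$ is bounded near $q=0$, Gronwall's inequality gives the growth condition. Formal solutions in $q^\lambda\C[[q]]^d$ of such a system converge for $0<|q|<1$, which gives the last assertion.
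\end{proof}

Applying Theorem \ref{thm-main} to $\mathcal B(V)$, we immediately obtain:

\begin{thm}\label{thm-ql}
Let $V$ be a self-dual quasi-lisse vertex operator algebra of CFT type which is not $C_2$-cofinite. Then the number $s$ of equivalence classes of irreducible doubly $C_1$-cofinite $V$-modules satisfies
\begin{equation}\label{ql-bound}
s\le\frac23\dim\mathcal B(V)\le\frac23\dim HP_0(R).
\end{equation}
\end{thm}

Finally, we show that the constant cannot be improved.

\begin{prop}\label{prop-sharp}
Let $n\ge1$, and let $V=L_k(\mathfrak{sl}_2)$ be the simple affine vertex operator algebra of level $k=n-\frac32$. Then $V$ satisfies the hypotheses of Theorem \ref{thm-ql}, and
$$s=2n,\qquad\dim\mathcal B(V)=\dim HP_0(R)=3n.$$
\end{prop}

\begin{proof}
The level is admissible, with $k+2=(2n+1)/2$. As $V$ is simple and $L(1)V_{(1)}=0$, it is self-dual. We use three known facts. The variety of $R$ is the nilpotent cone \cite{Ar}, so $V$ is quasi-lisse and not $C_2$-cofinite. There are exactly $2n$ irreducible ordinary modules \cite{AM}. The maximal ideal of the universal affine vertex algebra is generated by a singular vector $\sigma$ of conformal weight $4n$ and $\mathfrak{sl}_2$-weight $4n$ \cite{KW}.

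Every irreducible ordinary module is generated from its finite-dimensional lowest weight space by negative modes of $V_{(1)}$, so it is $C_1$-cofinite. Thus $s=2n$.

The algebra $R$ is the quotient of the symmetric algebra $S(\mathfrak{sl}_2)$ by the $\mathfrak{sl}_2$-stable ideal $J$ generated by the symbol $\bar\sigma$. This symbol is nonzero, because the variety of $R$ is a proper subset of $\mathfrak{sl}_2^*$. Let $e,f$ be the standard root vectors and let $\Omega$ be the quadratic invariant. Highest weight vectors in $S(\mathfrak{sl}_2)$ lie in $\C[e,\Omega]$, so $\bar\sigma$ is a nonzero multiple of $e^{2n}\Omega^n$. Then $J$ contains $(ef)^{2n}\Omega^n$, and hence also its average over $SU(2)$. On the compact real form, $(ef)^{2n}$ is nonnegative and not identically zero, so its average is a nonzero multiple of $\Omega^{2n}$. Therefore $\Omega^{3n}\in J$.

Now $HP_0(R)$ is a quotient of $R/\{\mathfrak{sl}_2,R\}\cong R^{\mathfrak{sl}_2}$, which is spanned by $1,\Omega,\dots,\Omega^{3n-1}$. So $\dim HP_0(R)\le3n$. As $s=2n$, both inequalities in (\ref{ql-bound}) are equalities.
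\end{proof}

\begin{rem}
In these examples, Proposition \ref{prop-point} provides $C_2$-primary vectors of arbitrarily large weight $N$ with $\sum_i\nu_{M^i}(v)\ge2nN-O(1)$, while $r=3n$. So the coefficient $2r/3$ in Theorem \ref{thm-upper} is optimal as well. The examples are strongly finitely generated and are not rational. We do not know whether $2/3$ can be lowered in the first assertion of Theorem \ref{thm-main} or in Corollary \ref{coro-rational}. The conjectures of Zhu and of Dong and Jiang together predict that condition (b) of that corollary always holds.
\end{rem}

\end{document}
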